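# The sharp threshold for a random convex hull to contain a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many independent samples in $\mathbb R^d$ are needed before their convex hull contains a given point? For symmetric laws in general position and their centre, Wendel and Cover showed that the answer is $2d$. We determine the threshold, up to a factor $1+o(1)$, without symmetry, independent coordinates or concentration of measure. Under moment, depth and general-position conditions, it is the value of an explicit deterministic variational problem. As one application, random points of $[q]^\nu$ begin to support a $k$-wise independent distribution at twice the number of constraints, for every $k\le c_q\nu$.

## 1. The problem and previous results

Let $X_1,\dots,X_n$ be independent copies of $X\in\mathbb R^d$, and put $\mathcal P_n=\operatorname{conv}(X_1,\dots,X_n)$. Call $N=N_d$ a *sharp threshold* if, for every $\varepsilon>0$, as $d\to\infty$,
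$$P(0\in\operatorname{int}\mathcal P_n)\to1\ \text{ for } n\ge(1+\varepsilon)N,\qquad P(0\in\mathcal P_n)\to0\ \text{ for } n\le(1-\varepsilon)N .$$
These events govern linear separability, the existence of the logistic maximum likelihood estimator (MLE), the feasibility of empirical likelihood, and the existence of positive cubature rules on random nodes.

To my knowledge, the best previous results are these.

- **Symmetric laws.** In general position the threshold is $2d$ (Wendel [1], Cover [2]). Tikhomirov [3] extended this to i.i.d. symmetric subgaussian coordinates, possibly discrete. For absolutely continuous laws, $2d$ is always a lower bound (Wagner–Welzl [4]).
- **General laws.** Hayakawa, Lyons and Oberhauser [5] place the median sample size between $1/(2\alpha)$ and $\lceil3d/\alpha\rceil$, where $\alpha$ is the half-space depth of the origin. This gives $\lceil3ed\rceil$ for the mean of a log-concave law, and $C^kd$ for polynomial features of degree $k$ [6]. Pafis [7] expresses the answer for convex bodies through the Cramér transform, up to polynomial factors.
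- **$k$-wise independence.** For fixed $q,k$, Austrin and Håstad [8] placed the threshold between $c\nu^k$ and $C\nu^k\log\nu$, with no logarithm for $k\le2$. The bound in [6] removes the logarithm but leaves a gap exponential in $k$.
- **Gaussian-like models.** Candès and Sur [9] found the threshold for logistic regression with Gaussian covariates, and Tang and Ye [10] treated elliptical covariates. Montanari, Ruan, Saeed and Sohn [11] proved Gaussian universality of the margin for independent subgaussian coordinates and for a random-features model.
- **Regularized estimators.** Exact asymptotics are known for Gaussian mixtures [12] and under a dimension-free Poincaré inequality [13]. Such asymptotics do not by themselves decide whether $0\in\mathcal P_n$.

## 2. New results

Fix $p>4$. Constants $c,C>0$ depend only on $p$. Write $a_-=\max(-a,0)$, and let $G$ be a standard normal variable independent of everything else. The operator, Hilbert–Schmidt and nuclear norms are $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_*$.

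Positive rescaling of the points does not change our events, so we assume $|X|=\sqrt d$. For $K\ge2$, consider the following conditions.

- **(M)** $\|\langle u,X\rangle\|_{p}\le K$ for all unit vectors $u$.
- **(D)** $E\langle u,X\rangle_-\ge1/K$ for all unit vectors $u$.
- **(GP)** For each $\theta>0$ there is $\tau>0$ such that $P(|\Pi X|\le\tau\sqrt d)\to0$, uniformly over orthogonal projections $\Pi$ of rank at least $\theta d$.

Put $\psi(a,s)=(E(a+sG)_-^2)^{1/2}$. This function is nondecreasing and 1-Lipschitz in $s\ge0$.

A *pair* $(m,L)$ consists of a vector $m\in\mathbb R^d$ and a square-integrable map $L:\mathbb R^d\to\mathbb R^d$. At *level* $N>0$, set
$$Q=N\,E[L(X)L(X)^\top],\qquad \sigma(x)=\langle x,Qx\rangle^{1/2}.$$
The pair is *feasible* if
$$\langle L(X),X\rangle\ \ge\ \psi\big(\langle m,X\rangle,\sigma(X)\big)\quad\text{almost surely}.\tag{1}$$
At each level the feasible pairs form a convex cone. Define
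$$N_*(X)=\sup\{N:\text{ some nonzero pair is feasible at level }N\}.$$

**Theorem 1.** Under (M), (D) and (GP), with $K$ fixed, $N_*(X)$ is a sharp threshold.

Some condition like (GP) is necessary. Put masses $1/3$ and $2/3$ uniformly on the spheres of two orthogonal subspaces of dimension $d/2$. By Wendel's theorem, the origin enters the hull at $3d/2$ points but enters its interior only at $3d$.

For homogeneous laws the threshold is $2d$, and $K$ may grow like a power of $d$.

**Theorem 2.** Let $X$ be uniform on an orbit of a compact subgroup of $O(d)$, and assume (M) and (D). For $0<\varepsilon\le1/2$,
$$P(0\notin\operatorname{int}\mathcal P_n)\le (K/\varepsilon)^Cd^{-c}\quad\text{if } n\ge(2+\varepsilon)d,$$
$$P(0\in\mathcal P_n)\le (K/\varepsilon)^Cd^{-c}\quad\text{if } n\le(2-\varepsilon)d.$$

The formula also simplifies when quadratic forms concentrate.

**Theorem 3.** Let $Y\in\mathbb R^d$, not necessarily normalized, satisfy (M) and (D) with $K$ fixed. Suppose that
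$$\sup_{\|A\|\le1}E|\langle Y,AY\rangle-\operatorname{tr}A|=o(d),\qquad P(|Y|<\sqrt d/K)=o(1/d).\tag{Q}$$
Then $d/h(Y)$ is a sharp threshold, where
$$h(Y)=\inf_{m\in\mathbb R^d}E\big(G+\langle m,Y\rangle\big)_-^2 .$$
If $EY=0$, Jensen's inequality gives $h(Y)=1/2$.

**Corollary 4.**

(a) There are an absolute constant $a>0$ and constants $c_q>0$ with the following property. Let $q\ge2$, $1\le k\le c_q\nu$, and $d=\sum_{j=1}^k\binom\nu j(q-1)^j$. Consider the probability that $n$ independent uniform points of $[q]^\nu$ support a distribution whose $k$-coordinate marginals are all uniform. It is at least $1-d^{-a}$ if $n\ge2d+d^{1-a}$, and at most $d^{-a}$ if $n\le2d-d^{1-a}$.

(b) The same bounds hold for the existence of a degree-$k$ cubature rule with nonnegative weights on $n$ uniform points of $S^{\nu-1}$, for $k\le c\nu$. Here $d+1$ is the dimension of the space of spherical polynomials of degree at most $k$.

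(c) For every full-dimensional log-concave law, the sharp threshold for capturing its mean is $2d$. This includes the centroid of every convex body.

(d) Let $x\in\mathbb R^{d-1}$ be centered and isotropic and satisfy (M) and (Q). Let $y=\pm1$ follow a logistic model with bounded intercept and a coefficient vector of bounded norm. Then the sharp threshold for existence of the MLE is $d/h(y(1,x))$. For Gaussian $x$ this is the Candès–Sur formula.

**Method and credit.** Peng and Schick [14, Section 5], building on Owen, give a deterministic criterion for the origin to be interior to a convex hull. Under it, they bound the empirical-likelihood multiplier and approximate it by a Newton step, with error controlled by $\max_j|x_j|$. For a centered isotropic sample, their criterion needs $n$ of order $d^2$.

We apply their Newton estimate to the *change in a multiplier caused by one observation*. That change is small even when $n\asymp d$. Boundedness of the multiplier then certifies capture.

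We also use leave-one-out analysis [15], Stein's method in the spirit of [16], and the small-ball method [17]. Under stronger assumptions, analogues of Proposition 5 appear in [12, 13]. Using the spread of dual vectors to obtain exact separation is an idea found in [11].

## 3. The multiplier

In Sections 3 and 4 we assume $|X|=\sqrt d$, (M), and $1/K\le n/d\le K$. Condition (M) implies
$$E|\langle X,AX\rangle|\le K^2\|A\|_*,\qquad \|\langle X,QX\rangle^{1/2}\|_p\le K(\operatorname{tr}Q)^{1/2}\quad(Q\succeq0).\tag{2}$$

Fix $\eta\in(0,1]$ and $\rho\in[0,1/2]$. Give each point an independent mark $\xi_i$, equal to $0$ with probability $1-\rho$ and to each of $\pm1$ with probability $\rho/2$. Write $Z_i=(X_i,\xi_i)$. Let $Z=(X,\xi)$ be a fresh copy, and let $E_X$ denote integration over $X$ alone. Define
$$\ell_0(t)=\tfrac12\big(\sqrt{1+t^2}-t\big),\qquad \ell_{\pm1}(t)=\mp\sqrt\eta\,t .$$
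We have $\ell_0(t)\ge t_-$, $\ell_0'<0$ and $\ell_0''(t)=\frac12(1+t^2)^{-3/2}$. Each of the three losses satisfies
$$|\ell'|\le1,\quad 0\le\ell''\le1,\quad |\ell'''|,|\ell''''|\le3\ell'',\quad \ell''(t+z)\le(1+|z|)^3\ell''(t).\tag{3}$$

The *multiplier* $\lambda$ is the minimizer of
$$F(u)=\sum_i\ell_{\xi_i}(\langle u,X_i\rangle)+\tfrac12\eta n|u|^2 .$$
Put $t_i=\langle\lambda,X_i\rangle$, $w_i=-\ell'_{\xi_i}(t_i)$ and $H=\nabla^2F(\lambda)$. Stationarity gives
$$\eta n\lambda=\sum_iw_iX_i.\tag{4}$$
From $F(\lambda)\le F(0)\le n/2$ and Young's inequality,
$$\sum_{\xi_i=0}(t_i)_-+\tfrac14\eta n|\lambda|^2\le\frac n2+\frac1n\Big|\sum_i\xi_iX_i\Big|^2.\tag{5}$$

Write $a\lesssim b$, or $a=O(b)$, if $|a|\le(K/\eta)^Cb$. Write $a\approx b$ if $|a-b|\lesssim d^{-c}$. By (5), $E|\lambda|^4\lesssim1$.

We compare $\lambda$ with a Gaussian model. Set
$$m=E\lambda,\quad \Sigma=\operatorname{Cov}\lambda,\quad R=EH^{-1},\quad v(x)=\langle x,\Sigma x\rangle^{1/2},\quad r(x)=\langle x,Rx\rangle .$$
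Let $T(Z,u)$ solve $T+r(X)\ell_\xi'(T)=u$, and put $W(Z,u)=-\ell'_\xi(T(Z,u))$. Then $T$ is 1-Lipschitz in $u$. Both $W$ and $\partial_uW=-\ell''/(1+r\ell'')$ are bounded and Lipschitz in $u$, with absolute constants. Define
$$U=\langle m,X\rangle+v(X)G,\qquad t=T(Z,U),\qquad w=W(Z,U),$$
$$\gamma(X)=-E[\partial_uW(Z,U)\mid X],\qquad\omega(X)=E[w^2\mid X]^{1/2},$$
$$J=\eta I+E[\gamma XX^\top],\qquad B=E[\omega^2XX^\top],\qquad Q_0=J^{-1}BJ^{-1}/n .$$

**Proposition 5.**

(a) $E[f(t_1);\xi_1=0]\approx E[f(t);\xi=0]$ for locally Lipschitz $f$ with $|f'(u)|\le1+|u|$.

(b) $|\eta m-E[wX]|\approx0$.

(c) $\|R-J^{-1}/n\|_*\approx0$ and $\|\Sigma-Q_0\|_*\approx0$.

*Proof.* **Step 1: the Newton estimate.** Let $F^i$ be $F$ without its $i$th loss, and let $\lambda^i$ be its minimizer. Put
$$\Delta_i=\lambda-\lambda^i,\quad H_i=\nabla^2F^i(\lambda^i),\quad\tilde H_i=\nabla^2F^i(\lambda),\quad\delta_i=w_iH_i^{-1}X_i,$$
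$$|u|_i^2=\langle u,H_iu\rangle,\qquad\mu_i=\max_{j\ne i}|\langle X_j,H_i^{-1}X_i\rangle|.$$
All Hessians dominate $\eta nI$, and $\nabla F^i(\lambda)=w_iX_i=H_i\delta_i$. Hence $|\Delta_i|,|\delta_i|\lesssim n^{-1/2}$ and $|\delta_i|_i,\mu_i\lesssim1$. Applying (M) to $X_i$ and summing over $j$ gives $E\mu_i^4\lesssim1/n$.

By (3), the Hessian of $F^i$ dominates $(K/\eta)^{-C}H_i$ on the segment from $\lambda$ to $\lambda^i+\delta_i$. It lies between $(1+\mu_i)^{-3}H_i$ and $(1+\mu_i)^3H_i$ on the segment from $\lambda^i$ to $\lambda^i+\delta_i$. Therefore
$$|\delta_i-\Delta_i|_i^2\lesssim\langle\nabla F^i(\lambda^i+\delta_i)-H_i\delta_i,\ \delta_i-\Delta_i\rangle\lesssim\mu_i|\delta_i-\Delta_i|_i .$$
In particular $\max_{j\ne i}|\langle X_j,\Delta_i\rangle|\lesssim\mu_i$. Using (3) again, and the fact that $H-\tilde H_i$ has rank at most one, we obtain
$$|\Delta_i-\delta_i|_i\lesssim\mu_i,\qquad\|\tilde H_i^{-1}-H_i^{-1}\|\lesssim\frac{\mu_i}n,\qquad\|H^{-1}-\tilde H_i^{-1}\|_*\lesssim\frac1n.\tag{6}$$
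Suppose a vector $V$ depends only on $(Z_j)_{j\ne i}$ and satisfies $\langle V,H_i^{-1}V\rangle\lesssim1/n$. Then (6) and (M) give
$$E\langle\Delta_i,V\rangle^2\lesssim E\langle X_i,H_i^{-1}V\rangle^2+E\mu_i^2/n\lesssim n^{-3/2}.\tag{7}$$

**Step 2: self-averaging.** Call a sample-dependent function $\phi(x)$ *self-averaging* if $|\phi|\lesssim1$ and
$$\operatorname{Var}\big(E_X[b(X)\phi(X)]\big)\lesssim n^{-1/2}$$
for every deterministic $b$ with $\|b(X)\|_2\le1$. We give two examples. Both use the Efron–Stein inequality $\operatorname{Var}f\le\sum_iE(f-f_i)^2$, where $f_i$ does not depend on $Z_i$.

*(i) $\phi(x)=g(x,\langle x,\lambda\rangle)$, where $g$ is bounded and Lipschitz in its second argument.* Mollify $g$ in that argument at scale $n^{-1/4}$. This changes $E_X[b\phi]$ by $O(n^{-1/4})$. By (M), the resulting function $\Psi$ of $\lambda$ has gradient $O(1)$ and Hessian $O(n^{1/4})$. Thus
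$$\Psi(\lambda)-\Psi(\lambda^i)=\langle\nabla\Psi(\lambda^i),\Delta_i\rangle+O(n^{-3/4}),$$
and (7) gives the variance bound.

*(ii) $\phi(x)=\langle x,H^{-1}x\rangle$.* Here $E_X[b\phi]=\operatorname{tr}(AH^{-1})$ with $\|A\|\le K^2$. Fix $i$. For $j\ne i$, evaluate $\ell_j''$ and $\ell_j'''$, the derivatives of $\ell_{\xi_j}$, at $\langle X_j,\lambda^i\rangle$. Put
$$z_j=\langle X_j,\Delta_i\rangle,\qquad a_j=\langle X_j,H_i^{-1}AH_i^{-1}X_j\rangle=O(1/n).$$
We have $\sum_j\ell_j''z_j^2\le|\Delta_i|_i^2\lesssim1$. The resolvent identity, (3) and (6) give
$$\operatorname{tr}A(H_i^{-1}-H^{-1})=\sum_{j\ne i}\big(\ell_j'''z_j+O(\ell_j''z_j^2)\big)\big(a_j+O(\mu_i/n)\big)+O(1/n).$$
This equals $\langle\Delta_i,V\rangle+O(\mu_i/\sqrt n+1/n)$, where $V=\sum_{j\ne i}a_j\ell_j'''X_j$. By (3) and Cauchy–Schwarz, $|\langle V,u\rangle|\lesssim n^{-1/2}|u|_i$ for all $u$. So (7) applies and gives the variance bound.

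**Step 3: decoupling.** For self-averaging $\phi$, put $\bar\phi(x)=E\phi(x)$ and $A_\phi=E_X[(\phi-\bar\phi)XX^\top]$. The kernel $\kappa(x,x')=\operatorname{Cov}(\phi(x),\phi(x'))$ defines a positive operator on $L^2$ with norm $O(n^{-1/2})$ and trace $O(1)$. Hence $E\kappa(X,X')^2\lesssim n^{-1/2}$, where $X'$ is an independent copy of $X$. Since $E\langle X,X'\rangle^4\le K^4d^2$,
$$E\|A_\phi\|_{HS}^2=E[\kappa(X,X')\langle X,X'\rangle^2]\lesssim n^{3/4}.\tag{8}$$

Let $D$ be any deterministic matrix with $\|D\|\le1$. Because $\|H^{-1}\|_{HS}\lesssim n^{-1/2}$, (8) gives
$$E[\phi(X)\langle DX,H^{-1}X\rangle]\approx E[\bar\phi(X)\langle DX,RX\rangle].\tag{9}$$
Taking $D=I$ and example (ii) yields
$$E\big(\langle X,H^{-1}X\rangle-r(X)\big)^2\approx0.\tag{10}$$

**Step 4: Gaussian approximation.** Let $f(x,u)$ have $\partial_uf$ bounded and Lipschitz in $u$, and put $\phi(x)=\partial_uf(x,\langle x,\lambda\rangle)$. We claim that
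$$E[f(X,\langle X,\lambda\rangle)\langle DX,\lambda-m\rangle]\approx E[\bar\phi(X)\langle DX,\Sigma X\rangle].\tag{11}$$

Write $\lambda-m=\sum_iM_i$ as a sum of Doob martingale differences. Then $|M_i|\lesssim n^{-1/2}$ and $E[M_i\mid(Z_j)_{j\ne i}]=0$. We may therefore subtract $f(X,\langle X,\lambda^i\rangle)$ in the $i$th term. By Taylor's formula, the left side of (11) equals
$$\sum_iE[\phi(X)\langle X,\Delta_i\rangle\langle DX,M_i\rangle]+O(n^{-1/2}).$$
Since $\sum_iE[\Delta_iM_i^\top]=\sum_iE[\lambda M_i^\top]=\Sigma$, replacing $\phi$ by $\bar\phi$ gives the right side of (11). The replacement costs at most $\sum_iE[|A_\phi\Delta_i||M_i|]$.

Define $A^i$ like $A_\phi$, with $\lambda^i$ in place of $\lambda$ and $\bar\phi$ unchanged. It is independent of $Z_i$, has norm $O(1)$, and satisfies $\|A^i-A_\phi\|\lesssim n^{-1/2}$. By (6), (M) and (8),
$$E|A_\phi\Delta_i|^2\lesssim n^{-2}E\|A^i\|_{HS}^2+E\mu_i^2/n+n^{-2}\lesssim n^{-5/4}.$$
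The cost is thus $O(n^{-1/8})$, which proves (11).

Now let $g(x,u)$ be 1-Lipschitz in $u$, and let $\tau\in(0,1)$. Where $v(x)\ge\tau$, Stein's equation
$$v(x)^2\partial_uf-(u-\langle m,x\rangle)f=g(x,u)-E[g(X,U)\mid X=x]$$
has a solution with $|\partial_uf|\le1/\tau$ and $|\partial_u^2f|\le2/\tau^2$. Where $v(x)<\tau$, set $f=0$. At such points the two conditional expectations below differ by at most $2\tau$.

Apply (11) with $D=I$, taking $\tau$ to be a small negative power of $d$. Since $g$ may be multiplied by any sign depending on $x$, we get
$$E\big|E[g(X,\langle X,\lambda\rangle)\mid X]-E[g(X,U)\mid X]\big|\approx0.\tag{12}$$

**Step 5: the equations.** The triples $(Z_1,\lambda^1,H_1)$ and $(Z,\lambda^1,H_1)$ have the same law. In the second triple we may replace $(\lambda^1,H_1)$ by $(\lambda,H)$, with error $\approx0$ in each expectation below. This follows from (2), (6) and $|\Delta_1|\lesssim n^{-1/2}$.

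By (6) and (10), $t_1-r(X_1)w_1-\langle X_1,\lambda^1\rangle\approx0$ in $L^2$. Hence, in $L^2$,
$$t_1\approx T(Z_1,\langle X_1,\lambda^1\rangle),\qquad w_1\approx W(Z_1,\langle X_1,\lambda^1\rangle).$$
Part (a) follows from (12), truncating at a small power of $d$ and using fourth moments. Part (b) follows from $\eta m=E[w_1X_1]$, (12) and (M).

Apply $D$ to (4), pair with $\lambda-m$, and take expectations:
$$\eta\operatorname{tr}(D\Sigma)=E[w_1\langle DX_1,\lambda^1-m\rangle]+E[w_1\langle DX_1,\Delta_1\rangle].$$
By (11) and (12), the first term is $\approx-E[\gamma\langle DX,\Sigma X\rangle]$. By (6), (9) and (12), the second is $\approx E[\omega^2\langle DX,RX\rangle]$. The errors are uniform in $D$, so $\|J\Sigma-BR\|_*\approx0$.

Expanding $\operatorname{tr}(DHH^{-1})$ gives
$$n^{-1}\operatorname{tr}D=\eta\operatorname{tr}(DR)+E[\ell_{\xi_1}''(t_1)\langle DX_1,H^{-1}X_1\rangle].$$
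The Sherman–Morrison formula gives
$$H^{-1}X_1=\frac{\tilde H_1^{-1}X_1}{1+\ell''_{\xi_1}(t_1)\langle X_1,\tilde H_1^{-1}X_1\rangle}.$$
By (6), (9), (10) and (12), the last expectation is therefore $\approx E[\gamma\langle DX,RX\rangle]$. Thus $\|JR-I/n\|_*\approx0$. Part (c) follows because $J\succeq\eta I$ and $\|B\|\le K^2$. ∎

Put $\sigma_0(x)=\langle x,Q_0x\rangle^{1/2}$ and $r_0(x)=\langle x,J^{-1}x\rangle/n$. By (2), $\|v-\sigma_0\|_2\approx0$ and $\|r-r_0\|_1\approx0$.

Fix $c_1>0$ so small that, whenever $\eta\ge d^{-c_1}$, these two errors and all errors in Proposition 5 are at most $K^C\eta^2$. Write
$$S^2=E|\lambda|^2=|m|^2+\operatorname{tr}\Sigma.$$

## 4. Capture and separation

The *size* of a pair is $(|m|^2+\operatorname{tr}Q)^{1/2}$. Its *deficit* is
$$e(x)=\big(\psi(\langle m,x\rangle,\sigma(x))-\langle L(x),x\rangle\big)_+ .$$
Both scale linearly with the pair.

**Proposition 6.** Assume also (D). At least one of the following holds.

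1. $P(0\notin\operatorname{int}\mathcal P_n)\le K^Cd^{-c}$.
2. At level $(1-1/K)n$ there is a pair of size 1 with $\langle L(x),x\rangle\ge0$ and $Ee(X)\le K^Cd^{-c}$. Its $m$ and $Q$ are invariant under every orthogonal map preserving the law of $X$.

*Proof.* Take $\rho=1/K$ and $\eta=d^{-c_1}$. Let $\mathcal I=\{i:\xi_i\ne0\}$, and let $\mathcal C$ be the set of $u$ with $|u|\le1$ and $\langle u,X_i\rangle\ge0$ for all $i\notin\mathcal I$. The weights $w_i$ with $i\notin\mathcal I$ are positive, so (4) gives
$$\sup_{u\in\mathcal C}\sum_{i\in\mathcal I}\xi_i\langle u,X_i\rangle\le\sqrt\eta\,n|\lambda|.$$
Condition on $\mathcal I$ and on the points outside it. Symmetrization and contraction give
$$E\sup_{u\in\mathcal C}\sum_{i\in\mathcal I}\big(E\langle u,X\rangle_--\langle u,X_i\rangle_-\big)\le2\sqrt\eta\,nS .$$
This supremum is nonnegative. If $0\notin\operatorname{int}\mathcal P_n$, some unit $u$ has all $\langle u,X_i\rangle\ge0$, and the supremum is then at least $|\mathcal I|/K$. Since $P(|\mathcal I|<n/(2K))\le4K/n$,
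$$P(0\notin\operatorname{int}\mathcal P_n)\le4K/n+4K^2\sqrt\eta\,S .$$
So the first alternative holds if $S\le\eta^{-1/4}$.

Suppose instead that $S>\eta^{-1/4}$. Take $m=E\lambda$ and
$$L(x)=\frac{\omega(x)J^{-1}x}{n\sqrt{1-\rho}}.$$
At level $(1-\rho)n$ this pair has $Q=Q_0$, and it has the stated invariance. Its squared size differs from $S^2$ by at most $K^C\eta^2$. We may assume this error is below $1/2$, since otherwise the first alternative is trivial.

On $\{\xi=0\}$ we have $t=U+rw$ with $w>0$. Hence $t_-\le U_-\le rw+t_-$. By (5) and Proposition 5(a), $E[t_-\mid\xi=0]\le K^C$. Also $\|U\|_4\le CKS$. Interpolating between $L^1$ and $L^4$ gives
$$E[t_-^2\mid\xi=0]^{1/2}\le K^CS^{2/3}.$$
Taking conditional $L^2$ norms in $U_-\le rw+t_-$ gives
$$\psi(\langle m,X\rangle,v(X))\le\frac{r(X)\omega(X)}{\sqrt{1-\rho}}+E[t_-^2\mid X,\xi=0]^{1/2}.$$
Replace $v,r$ by $\sigma_0,r_0$ to obtain $Ee(X)\le K^CS^{2/3}$. After scaling to size 1, the expected deficit is at most $K^CS^{-1/3}\le K^C\eta^{1/12}$. ∎

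For separation we need two tools. First, suppose random vectors satisfy $E[Y_jY_j^\top]=A_jA_j^\top$ for $j=1,2$. Then
$$E\langle Y_1,Y_2\rangle\le\|A_1^\top A_2\|_*.\tag{13}$$
Indeed, $Y_j=A_jY_j'$ with $E[Y_j'Y_j'^\top]\preceq I$, so $E[Y_2'Y_1'^\top]$ has norm at most one.

The second tool is a restricted-isometry estimate. Its proof follows the method of [18].

**Lemma 7.** Let $1\le s\le n$. With probability at least $1-K^C(s/n)^c$, every $y$ with $\sum_iy_iX_i=0$ satisfies $|y|\le3\sum_i|y_i|/\sqrt s$.

*Proof.* Write $\mathbf Xy=\sum_iy_iX_i$. Let $\Omega$ be the supremum of $\big||\mathbf Xy|^2-d\big|$ over $s$-sparse unit vectors.

For a partition of $[n]$ into two parts, let $\Phi_k$ be the supremum of $\langle\mathbf Xy,\mathbf Xz\rangle$ over $k$-sparse $y,z$ in the unit ball supported on opposite parts. Then $\Omega$ is at most four times the average of $\Phi_s$ over all partitions.

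Fix $\theta\in(4/p,1)$. For $k\le s$, put $k'=\lfloor\theta k\rfloor$ and $\epsilon_k=(k/n)^{1-\theta}/4$. Let $\mathcal N_k$ consist of the $k$-sparse vectors in the unit ball with entries in $(\epsilon_k/\sqrt k)\mathbb Z$. It has at most $(Cn/(k\epsilon_k))^k$ elements.

For $y\in\mathcal N_k$ supported on one part, take the $(k'+1)$st largest value of $|\langle\mathbf Xy,X_j\rangle|/|\mathbf Xy|$ over $j$ in the other part, or zero if this is undefined. Let $\Theta_k$ be the maximum over such $y$. Independence, (M) and a union bound give
$$P(\Theta_k>Ku)\le|\mathcal N_k|\binom n{k'+1}u^{-p(k'+1)}\le\big(C(n/k)^{2/\theta}u^{-p}\big)^{k'+1}.$$
Thus $E\Theta_k\le CK(n/k)^{2/(\theta p)}$.

To bound $\Phi_k$, round $y,z$ towards zero into $\mathcal N_k$. Keep only the $k'$ coordinates of $z$ where $|\langle\mathbf Xy,X_j\rangle|$ is largest. Then do the same for $y$, using the shortened $z$. This gives
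$$(1-2\epsilon_k)\Phi_k\le\Phi_{k'}+2\sqrt k\,\Theta_k\sqrt{d+\Omega}.$$
Iterate from $s$ down to $0$. The $\epsilon_k$ decay geometrically, and $2/(\theta p)<1/2$. Hence
$$E\big[\Omega/\sqrt{d+\Omega}\big]\le CK\sqrt n\,(s/n)^c.$$
By Markov's inequality, $\Omega\le d/2$ with the stated probability.

On that event, split a kernel vector $y$ into blocks $y^0,y^1,\dots$ of size $s$, in decreasing order of modulus. Then $|y^0|\le\sqrt3\sum_{j\ge1}|y^j|$ and $\sum_{j\ge1}|y^j|\le\sum_i|y_i|/\sqrt s$. ∎

**Proposition 8.** Suppose a pair $(m',L')$ of size 1 is feasible at a level $N\ge(1+1/K)n$. Denote its associated quantities by $Q'$ and $\sigma'$, and let $\delta=P(\sigma'(X)<1/K)$. Then
$$P(0\in\mathcal P_n)\le K^C(\delta+1/d)^c .$$

*Proof.* Take $\rho=0$ and $\eta=\max(\delta,d^{-c_1})$. Then $0<w<1$. Gaussian integration by parts gives $\gamma v=-E[wG\mid X]\le1$. Put $\Gamma=E[\gamma v\sigma']$.

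By Proposition 5(b), conditional Cauchy–Schwarz and feasibility,
$$\Gamma-\eta S-K^C\eta\le-E[w(\langle m',X\rangle+\sigma'G)]\le E\langle L'(X),\omega X\rangle .$$
Since $B=nJQ_0J$, inequality (13) bounds the last term by
$$\sqrt{n/N}\,\|Q'^{1/2}JQ_0^{1/2}\|_*\le\sqrt{n/N}\,\big(\eta\sqrt{\operatorname{tr}Q_0}+E[\gamma\sigma'\sigma_0]\big)\le\sqrt{n/N}\,\big(\Gamma+\eta S+K^C\eta\big).$$
The first of these inequalities is the triangle inequality applied to the definition of $J$. As $N\ge(1+1/K)n$, it follows that $\Gamma\le K^C\eta(1+S)$. Therefore
$$E[\gamma v]\le K\Gamma+\delta\le K^C\eta(1+S).$$

A second application of (13) gives
$$d\,E\omega=E\langle X,\omega X\rangle\le K\sqrt n\,\|JQ_0^{1/2}\|_*\le K\sqrt{nd}\,\big(\eta\sqrt{\operatorname{tr}Q_0}+E[\gamma\sigma_0]\big).$$
So $Ew\le K^C\eta(1+S)$. By Proposition 5(a), the same bound holds for $Ew_1$.

For $u>0$ we have
$$\frac1{4(1+u^2)}\le-\ell_0'(u)\le\frac1{4u^2}.$$
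Thus (4) gives $\eta S^2=E[w_1t_1]\le(Ew_1)^{1/2}$. Consequently
$$S\le K^C\eta^{-1/3},\qquad Ew\le K^C\eta^{2/3}.$$

Put $t_0=\eta^{-1/4}$. Then $P(t<t_0)\le8t_0^2Ew\le K^C\eta^{1/6}$. Also $P(t<0)\le2Ew$, so
$$Et_-^2\le\|U\|_4^2\,P(t<0)^{1/2}\le K^C\eta^{-1/3}.$$
It follows that $E(1-t/t_0)_+^2\le K^C\eta^{1/6}$. By Proposition 5(a), the same bound holds with $t_1$ in place of $t$.

If $0\in\mathcal P_n$, there is $y\ge0$ with $\sum_iy_i=1$ and $\sum_iy_iX_i=0$. Then
$$1=\sum_iy_i(1-t_i/t_0)\le|y|\Big(\sum_i(1-t_i/t_0)_+^2\Big)^{1/2}.$$
Apply Lemma 7 with $s=\lceil\eta^{1/12}n\rceil$. Outside its exceptional event, the last sum must be at least $s/9$. By Markov's inequality this has probability at most $K^C\eta^{1/12}$. ∎

## 5. Proofs of the theorems

Our events are monotone in $n$, so it suffices to treat the extreme permitted values of $n$. Enlarging $K$ preserves (M) and (D).

**Lemma 9.** Assume (M), (D) and (GP), with $K$ fixed.

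(a) $2d/K^2\le N_*\le4K^2d$.

(b) Consider pairs of size 1 at levels $N\asymp d$ with $Ee(X)\to0$. There are $b,\tau>0$ such that $Q$ eventually has at least $bd$ eigenvalues that are at least $b/d$, and $P(\sigma(X)<\tau)\to0$.

(c) If these pairs also satisfy $\langle L(x),x\rangle\ge0$, then $N_*\ge(1-o(1))N$.

*Proof.* For a pair of size 1, let $\Lambda\sim\mathcal N(m,Q)$ be independent of $X$. Since $E|\Lambda|^2=1$ and $E|\Lambda|^4\le3$, we have $E|\Lambda|\ge1/2$. By (D),
$$E\langle L(X),X\rangle+Ee(X)\ge E\langle\Lambda,X\rangle_-\ge1/(2K).\tag{14}$$

(a) Cauchy–Schwarz gives $E\langle L(X),X\rangle\le\sqrt{d/N}$, so (14) yields the upper bound. The pair $m=0$, $L(x)=x$ is feasible at level $2d/K^2$.

(b) By (13), $E\langle L(X),X\rangle\le K\operatorname{tr}(Q^{1/2})/\sqrt N$. So (14) gives $\operatorname{tr}(Q^{1/2})\ge b_0\sqrt d$ for some fixed $b_0>0$. Eigenvalues below $b_0^2/(4d)$ contribute at most $b_0\sqrt d/2$ to this trace. Since $\operatorname{tr}Q\le1$, Cauchy–Schwarz shows that at least $b_0^2d/4$ eigenvalues remain. Apply (GP) to their spectral projection.

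(c) We have $e\le|\langle m,X\rangle|+\sigma$, so $\|e\|_p\le2K$. As $p>4$, it follows that $\|e\|_4\to0$. Fix $\varepsilon\in(0,1)$ and put
$$f=e+\tfrac12\varepsilon\tau\,\mathbf 1_{\{\sigma<\tau\}},\qquad L'(x)=L(x)+f(x)x/d .$$
Then $\|f\|_4\to0$. At level $N/(1+\varepsilon)^2$, Minkowski's and Hölder's inequalities give, for large $d$,
$$\sigma'(x)\le\frac{\sigma(x)}{1+\varepsilon}+K\sqrt{N/d}\,\|f\|_4\le\frac{\sigma(x)}{1+\varepsilon}+\frac{\varepsilon\tau}2\le\sigma(x)+\frac{\varepsilon\tau}2\mathbf 1_{\{\sigma(x)<\tau\}}.$$
Thus $\psi(\langle m,x\rangle,\sigma'(x))\le\langle L(x),x\rangle+f(x)=\langle L'(x),x\rangle$. The pair $(m,L')$ is feasible, and it is nonzero by (14). ∎

**Proof of Theorem 1.** Let $n=\lceil(1+\varepsilon)N_*\rceil$. Enlarge $K$ so that $1/K\le n/d\le K$ and $(1-1/K)(1+\varepsilon)>1$. If the second alternative of Proposition 6 held along a subsequence, Lemma 9(c) would contradict the choice of $n$. So the first alternative holds for large $d$.

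Now let $n=\lfloor(1-\varepsilon)N_*\rfloor$. Choose a feasible pair of size 1 at a level at least $(1-\varepsilon/2)N_*$. By Lemma 9(b), $P(\sigma<\tau)\to0$ for some fixed $\tau>0$. Enlarge $K$ and apply Proposition 8. ∎

In the remaining proofs, $Q^+$ is the pseudoinverse of $Q$. For every pair, $L(X)$ lies in the range of $Q$ almost surely, and
$$E\langle L(X),Q^+L(X)\rangle\le d/N.\tag{15}$$

**Proof of Theorem 2.** Replace $K$ by $10K/\varepsilon$. The matrix $A=E[XX^\top]$ is invariant under the group, and (D) gives $A\succeq K^{-2}I$.

For capture, take $n=\lceil(2+\varepsilon)d\rceil$ and suppose the second alternative of Proposition 6 holds. Its level satisfies $N\ge(2+\varepsilon/2)d$. By invariance, $\langle m,X\rangle$ and $\sigma(X)$ are constant. Condition (D), applied to $\pm m$, forces $m=0$. Hence $\operatorname{tr}Q=1$ and $\sigma^2=\operatorname{tr}(QA)\ge K^{-2}$. By (15),
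$$\sigma/\sqrt2-Ee(X)\le E\langle L(X),X\rangle\le\sigma\sqrt{d/N}.$$
Therefore $Ee(X)\ge\varepsilon/(20K)\ge K^{-2}$. This forces $K^{C+2}d^{-c}\ge1$, in which case the asserted bound is trivial.

For separation, take $m=0$ and $L(x)=A^{-1}x$ at level $2d$. By invariance, $\langle X,A^{-1}X\rangle=d$. So $\sigma=\sqrt2\,d$, and (1) holds with equality. The size is at most $\sqrt2\,dK$, so $\sigma\ge1/K$ after normalization. Apply Proposition 8 with $\delta=0$. ∎

**Proof of Theorem 3.** Jensen's inequality and (D) show that the infimum defining $h$ is attained with $|m|\le K$. Also
$$\tfrac12\ge h\ge\tfrac12\inf_uP(\langle u,Y\rangle\le0)\ge1/(2K^4).$$

Condition $Y$ on $|Y|\ge\sqrt d/K$ and rescale it to length $\sqrt d$, obtaining $X$. For $n\asymp d$ this changes our probabilities by $o(1)$. The vector $X$ satisfies (M) with a larger constant.

Since $|Y|/\sqrt d\to1$ in probability, the natural coupling satisfies $\sup_{|u|=1}\|\langle u,X-Y\rangle\|_2\to0$. So $X$ inherits (D) and (Q), and $h(X)-h(Y)\to0$. Condition (Q) implies (GP). By Theorem 1, it remains to prove $N_*(X)\sim d/h$, where now $h=h(X)$.

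*Lower bound.* Let $m$ attain $h$. At level $N=d/h$, take $L(x)=\psi(\langle m,x\rangle,1)\,x/d$. Then $\operatorname{tr}Q=1$, and $d\|Q\|$ is bounded by (M). By (Q), $E|\sigma(X)-1|\to0$, so $Ee(X)\to0$. Normalize and apply Lemma 9(c).

*Upper bound.* Take a feasible pair of size 1 at a level $N\sim N_*$. Let $M\to\infty$ slowly, and let $\Pi$ be the spectral projection of $Q$ onto eigenvalues above $M/d$. Its rank is at most $d/M$. Put
$$Q_1=(I-\Pi)Q,\qquad a^2=\operatorname{tr}Q_1,\qquad\sigma_1(x)=\langle x,Q_1x\rangle^{1/2}.$$
By Lemma 9(b), $a$ is bounded below. If $M$ grows slowly enough, (Q) and (2) give $\|\sigma_1-a\|_4\to0$.

Let $g=\psi(\langle m,X\rangle,a)$. Then $\|g\|_4$ is bounded and $\|g\|_2^2\ge a^2h$. Since $\sigma\ge\sigma_1$, feasibility gives
$$\|g\|_2^2\le E[g\langle L(X),X\rangle]+o(1).$$
By (2),
$$E[g\langle L(X),\Pi X\rangle]\le N^{-1/2}\|g\|_4\,K\sqrt{d/M}=o(1).$$
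By (15),
$$E[g\langle L(X),(I-\Pi)X\rangle]\le\sqrt{d/N}\,\|g\sigma_1\|_2=\sqrt{d/N}\,a\|g\|_2+o(1).$$
Dividing by $a\|g\|_2$ gives $\sqrt h\le\sqrt{d/N}+o(1)$. ∎

## 6. Proof of Corollary 4

For a mean-zero variable $f$, Hölder's inequality gives
$$Ef_-=\tfrac12E|f|\ge\|f\|_2^3/(2\|f\|_4^2).\tag{16}$$

(a) The mean-zero functions of degree at most $k$ on $[q]^\nu$ form a space of dimension $d$. Let $X$ list the values of an orthonormal basis of this space at a uniform point. The sample supports the required distribution exactly when $0\in\mathcal P_n$. Translations act transitively on $[q]^\nu$ and orthogonally on the space. So $X$ is uniform on an orbit, and $|X|^2=d$.

Hypercontractivity [19, Chapter 10] gives $\|f\|_6\le(5q)^{k/2}\|f\|_2$ for $f$ of degree at most $k$. With (16), this yields (M) and (D) for $p=6$ and $K=(10q)^k$. Since $d\ge(\nu/k)^k$, a small enough $c_q$ makes $K$ at most any prescribed positive power of $d$. Apply Theorem 2 with $\varepsilon=d^{-a}$.

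(b) Repeat this argument with the rotation group. Use $d\ge\binom\nu k$ and Beckner's inequality $\|f\|_6\le5^{k/2}\|f\|_2$ for spherical polynomials of degree at most $k$ [20].

(c) After an affine map, the law is centered and isotropic. Borell's lemma gives (M), and (16) gives (D). The Poincaré constant is at most $C\log d$ (Klartag [21]). Hence $\operatorname{Var}\langle Y,AY\rangle\le Cd\log d$ for $\|A\|\le1$. The exponential concentration implied by the Poincaré inequality gives $P(|Y|<\sqrt d/2)=o(1/d)$. Apply Theorem 3.

(d) Put $Y=y(1,x)$. A unique finite MLE exists exactly when the origin is interior to the convex hull of the $Y_i$ (Albert and Anderson; see [9]). Conditions (M) and (Q) pass from $x$ to $Y$.

Let $\pi(x)$ be the smaller of the two conditional label probabilities. For unit $u$ and $\delta>0$,
$$E\langle u,Y\rangle_-\ge\delta\big(E|\langle u,(1,x)\rangle|-P(\pi(x)<\delta)^{1/2}\big).$$
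The expectation in parentheses is bounded below by isotropy and (M). The probability is uniformly small for small $\delta$, because the log-odds have bounded second moment. So (D) holds and Theorem 3 applies.

For Gaussian $x$, Jensen's inequality restricts the infimum in $h$ to the intercept and the signal direction. This is the formula of [9]. ∎

## References

1. J. Wendel, A problem in geometric probability, *Math. Scand.* 11 (1962).
2. T. Cover, Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition, *IEEE Trans. Electron. Comput.* 14 (1965).
3. K. Tikhomirov, On the probability that the convex hull of random points contains the origin, arXiv:2304.13133.
4. U. Wagner, E. Welzl, A continuous analogue of the upper bound theorem, *Discrete Comput. Geom.* 26 (2001).
5. S. Hayakawa, T. Lyons, H. Oberhauser, Estimating the probability that a given vector is in the convex hull of a random sample, *Probab. Theory Related Fields* 185 (2023).
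6. S. Hayakawa, H. Oberhauser, T. Lyons, Hypercontractivity meets random convex hulls, arXiv:2210.05787.
7. M. Pafis, Cramér transform, half-space depth and threshold phenomena for convex bodies, arXiv:2608.29972.
8. P. Austrin, J. Håstad, Randomly supported independence and resistance, *SIAM J. Comput.* 40 (2011).
9. E. Candès, P. Sur, The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression, arXiv:1804.09753.
10. W. Tang, Y. Ye, The existence of maximum likelihood estimate in high-dimensional binary response generalized linear models, arXiv:1908.06208.
11. A. Montanari, F. Ruan, B. Saeed, Y. Sohn, Universality of max-margin classifiers, arXiv:2310.00176.
12. B. Loureiro et al., Learning Gaussian mixtures with generalised linear models, NeurIPS 2021.
13. T. Zhang, C. Louart, M. Tiomoko, Z. Liao, An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization, arXiv:2611.27754.
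14. H. Peng, A. Schick, Empirical likelihood approach to goodness of fit testing, *Bernoulli* 19 (2013).
15. N. El Karoui, D. Bean, P. Bickel, C. Lim, B. Yu, On robust regression with high-dimensional predictors, *PNAS* 110 (2013).
16. S. Chatterjee, A new method of normal approximation, *Ann. Probab.* 36 (2008).
17. S. Mendelson, Learning without concentration, *J. ACM* 62 (2015).
18. O. Guédon, A. Litvak, A. Pajor, N. Tomczak-Jaegermann, On the interval of fluctuation of the singular values of random matrices, *J. Eur. Math. Soc.* 19 (2017).
19. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
20. W. Beckner, Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$, *PNAS* 89 (1992).
21. B. Klartag, Logarithmic bounds for isoperimetry and slices of convex sets, *Ars Inveniendi Analytica* (2023).
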